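\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Def}[Thm]{Definition}

\newcommand{\bR}{\mathbf{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\epsilon}
\newcommand{\Lam}{\Lambda}
\newcommand{\indc}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\lA}{\langle\!\langle}
\newcommand{\rA}{\rangle\!\rangle}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Curl}{\operatorname{curl}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Span}{\operatorname{span}}

\begin{document}

\title[A short proof of the Navier-Stokes limit]
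{A Short Proof of the Navier-Stokes Limit\\
of the Boltzmann Equation for Hard Cutoff Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Golse and Saint-Raymond
[J. Math. Pures Appl. 91, 508--552 (2009)]: for hard cutoff potentials in
$\bR^3$, fluctuations of renormalized solutions of the Boltzmann equation
converge, along subsequences, to weak solutions of the incompressible
Navier-Stokes-Fourier system satisfying the energy inequality. Concentrations
are excluded without the dispersive or hypoelliptic compactness theorems used
so far. Instead we show that the square root of the density is continuous in
$L^2$ along the free flow, uniformly at the scale of the fluctuations, and we
apply Plancherel's theorem. The only result of kinetic theory on which the
proof relies is Grad's theorem on the linearized collision operator.
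\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the passage from the kinetic description of a gas to
the Navier-Stokes-Fourier system for incompressible fluids, in the setting of
global weak solutions with large data. Its purpose is to give a short proof of
the theorem by which F. Golse and L. Saint-Raymond \cite{GSR} justified that
passage for hard cutoff potentials.

Let $F_\eps(t,x,v)\ge0$ be the phase space density of a monatomic gas in
$\bR^3$ with Knudsen number $\eps$. On the viscous time scale, the Boltzmann
equation reads
\begin{equation}\label{Boltz}
\eps^2\partial_tF_\eps+\eps v\cdot\nabla_xF_\eps=\cB(F_\eps,F_\eps),
\qquad t>0,\quad x,v\in\bR^3,
\end{equation}
where
$$
\cB(F,F)=\iint_{\bR^3\times\bS^2}(F'F'_1-FF_1)\,b(v-v_1,\omega)\,dv_1d\omega .
$$
As usual, $F_1$, $F'$ and $F'_1$ are the values of $F$ at $v_1$ and at
$$
v'=v-((v-v_1)\cdot\omega)\omega,\qquad v'_1=v_1+((v-v_1)\cdot\omega)\omega .
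$$
The kernel $b(z,\omega)$ is a measurable function of $|z|$ and
$|z\cdot\omega|$. As in \cite{GSR}, we suppose that there are $C_b>0$ and
$\beta\in[0,1]$ such that, almost everywhere,
\begin{equation}\label{Cutoff}
0<b(z,\omega)\le C_b(1+|z|)^\beta\frac{|z\cdot\omega|}{|z|},\qquad
\int_{\bS^2}b(z,\omega)\,d\omega\ge\frac1{C_b}\frac{|z|}{1+|z|}.
\end{equation}
This class contains hard spheres and the hard power-law potentials with
Grad's angular cutoff. The reference equilibrium is
$M(v)=(2\pi)^{-3/2}e^{-|v|^2/2}$. In informal terms, the result to be proved
is this.

\medskip
\noindent{\sc The incompressible limit.}
If the entropy of $F_\eps$ relative to $M$ is initially $O(\eps^2)$, then,
along subsequences and in a weak sense,
$$
F_\eps=M\left(1+\eps u\cdot v+\eps\theta\,\tfrac12(|v|^2-5)+o(\eps)\right),
$$
where $(u,\theta)$ solves the Navier-Stokes-Fourier system for all times.

\medskip
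For smooth solutions, limits of this kind go back to \cite{DEL,BU}. The
problem of obtaining Leray's solutions from the renormalized solutions of
DiPerna and Lions \cite{DPL} was posed by Bardos, Golse and Levermore
\cite{BGL1,BGL2}, who solved it under additional hypotheses. After the work of
Lions and Masmoudi \cite{LM2} on acoustic waves and of Golse and Levermore
\cite{GL} on local conservation laws, the remaining obstacle was the possible
concentration of the square of the fluctuation. It was overcome in \cite{SR1}
for the BGK model, in \cite{GSR04} for bounded kernels, and in \cite{GSR}
under (\ref{Cutoff}); see also the book \cite{SR2}. Levermore and Masmoudi
\cite{LevM} treated a larger class of cutoff kernels on the torus, and
Ars\'enio \cite{A} treated long-range interactions.

The proofs for cutoff kernels that we know of all exclude concentrations in
two stages. A property in the $v$ variable is obtained from the collision
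operator, and is then carried over to the $x$ variable by a separate theorem
on the transport equation in $L^1$. In \cite{GSR04,GSR,LevM,SR2} this is the
dispersive transfer of uniform integrability of \cite{GSR02}. In \cite{ASR2},
where forces are present, it is the hypoelliptic transfer of compactness of
\cite{ASR1}, together with the smoothing property of the gain operator.

No such theorem is needed here. A bounded renormalization $\phi_\eps$ of the
fluctuation satisfies, locally,
$$
\phi_\eps=O(1)_{L^2},\qquad\phi_\eps=O(1/\eps)_{L^\infty},\qquad
(\eps\partial_t+v\cdot\nabla_x)\phi_\eps=O(1)_{L^2}+O(\eps)_{L^1}.
$$
When the source is paired with an increment of $\phi_\eps$, the powers of
$\eps$ cancel:
\begin{equation}\label{Idea}
\|\phi_\eps(t+\eps s,x+sv,v)-\phi_\eps(t,x,v)\|^2_{L^2}\le Cs .
\end{equation}
This inequality is inherited by $|\phi_\eps|$. By Plancherel's theorem, it
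makes the velocity averages of both $\phi_\eps$ and $|\phi_\eps|$
equicontinuous in $x$ in the $L^2$ norm, before anything is known about
concentrations. A reverse H\"older inequality in $v$ (Proposition
\ref{Reverse}) then shows that the square of the fluctuation does not
concentrate. Thus one elementary lemma does the work of both theorems quoted
in Appendix B of \cite{GSR}.

The rest of the argument is shorter too. The weighted estimates in $v$ are
pointwise in $(t,x)$, and involve neither an auxiliary collision operator nor
the notion of uniform integrability in $v$. The conservation defect, which is
split into six pieces in \cite{GSR}, is compared directly with an expression
that vanishes by symmetry. Acoustic waves are handled through the vorticity,
so that the estimates on the Leray projection in Appendix C of \cite{GSR}
disappear.

Much of the framework is borrowed. The square-root variables, the relaxation
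estimate and its use at large velocities, the truncated moment equations and
the splitting of the fluxes follow \cite{GSR}. The cancellation between
$1/\eps$ and $\eps$ also occurs there, in the proof of Proposition 4.1, where
it bounds the transport of a truncated square in $L^1$. Lemma \ref{Averaging}
is a variant of the averaging lemma of \cite{GLPS}, and regularization along
characteristics is a familiar device in that subject (see \cite{GSR02,JV}).
Averaging lemmas with the solution in $L^p$ and the source in $L^{p'}$,
$1<p<\infty$, are due to Jabin, Lin and Tadmor \cite{JLT} and to Ars\'enio and
Lerner \cite{AL}; we need an endpoint case, but not their optimal exponent.
The identities for acoustic waves are those of Lions and Masmoudi \cite{LM1},
and nonlocal projections are already avoided in \cite{ASR2}. The limiting
collision term and the energy inequality are treated as in \cite{BGL2}.
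Whatever we use from these works is proved below.

\section{Setting of the problem and main result}

\subsection{Renormalized solutions}

Put $h(z)=z\ln z-z+1$ for $z\ge0$. The relative entropy and the entropy
production are
$$
\begin{aligned}
H(F|M)&=\iint h(F/M)\,Mdvdx,\\
\cE(F)&=\tfrac14\iiint(F'F'_1-FF_1)\ln\frac{F'F'_1}{FF_1}\,b\,dvdv_1d\omega .
\end{aligned}
$$

\begin{Def}\label{Renorm}
A renormalized solution of (\ref{Boltz}) with initial data $F^{in}_\eps$ is a
nonnegative $F_\eps\in C([0,\infty);L^1_{loc}(\bR^3\times\bR^3))$ with
$F_\eps(0)=F^{in}_\eps$ and with the following two properties. First, if
$\Gamma\in C^1([0,\infty))$ and $|\Gamma'(z)|\le C(1+z)^{-1/2}$, then
\begin{equation}\label{RenormEq}
M(\eps^2\partial_t+\eps v\cdot\nabla_x)\Gamma(F_\eps/M)
=\Gamma'(F_\eps/M)\cB(F_\eps,F_\eps)
\end{equation}
in the sense of distributions, the right-hand side being locally integrable.
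Second, for each $t\ge0$,
\begin{equation}\label{EntIneq}
H(F_\eps|M)(t)+\frac1{\eps^2}\int_0^t\!\!\int\cE(F_\eps)\,dxds
\le H(F_\eps^{in}|M).
\end{equation}
\end{Def}

Under (\ref{Cutoff}), such a solution exists whenever $F^{in}_\eps\ge0$ and
$H(F^{in}_\eps|M)<\infty$; see \cite{DPL,Li}. We assume no local conservation
law, not even that of mass.

\subsection{Statement of the limit theorem}

Let $d\mu=b(v-v_1,\omega)MM_1dvdv_1d\omega$. For functions $\varphi(v)$ and
$\Psi(v,v_1,\omega)$ we write
$$
\la\varphi\ra=\int\varphi Mdv,\quad\|\varphi\|=\la|\varphi|^2\ra^{1/2},\qquad
\lA\Psi\rA=\int\Psi d\mu,\quad\|\Psi\|_\mu=\lA|\Psi|^2\rA^{1/2}.
$$
These norms involve the velocities only, so that the norm of a function of
$(t,x,v)$ is a function of $(t,x)$. Set $G_\eps=F_\eps/M$ and
$$
g_\eps=\frac{G_\eps-1}\eps,\qquad f_\eps=\frac{\sqrt{G_\eps}-1}\eps,\qquad
q_\eps=\frac{\sqrt{G'_\eps G'_{\eps1}}-\sqrt{G_\eps G_{\eps1}}}{\eps^2},
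\qquad\cH_\eps=\frac{\la h(G_\eps)\ra}{\eps^2}.
$$

\begin{Prop}[A priori bounds]\label{Apriori}
Let $F_\eps$ be renormalized solutions with
\begin{equation}\label{Data}
H(F^{in}_\eps|M)\le C^{in}\eps^2 .
\end{equation}
Then $\|f_\eps\|^2\le\cH_\eps$ and, for each $t\ge0$,
\begin{equation}\label{Entropy}
\int\cH_\eps(t,x)\,dx+\int_0^t\!\!\int\|q_\eps\|_\mu^2\,dxds
\le\frac1{\eps^2}H(F^{in}_\eps|M)\le C^{in}.
\end{equation}
Each sequence $\eps\to0$ has a subsequence along which $g_\eps$ converges
weakly in $L^1_{loc}(dtdx;L^1(Mdv))$. Whenever $g_\eps$ converges in this
sense, $2f_\eps$ has the same limit in $L^\infty(dt;L^2(Mdvdx))$ weak-$*$.
\end{Prop}

\begin{proof}
The bounds follow from (\ref{EntIneq}), because
$h(z)-(\sqrt z-1)^2=2\sqrt z\,h(\sqrt z)\ge0$ and
$\frac14(X-Y)\ln(X/Y)\ge(\sqrt X-\sqrt Y)^2$. The other assertions follow
from $g_\eps=2f_\eps+\eps f_\eps^2$.
\end{proof}

The limiting equations are
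\begin{equation}\label{NSF}
\begin{aligned}
\partial_tu+\Div_x(u\otimes u)+\nabla_x\mathsf p&=\nu\Delta_xu,
\qquad\Div_xu=0,\\
\partial_t\theta+\Div_x(u\theta)&=\kappa\Delta_x\theta ,
\end{aligned}
\end{equation}
with $\nu,\kappa>0$ given by (\ref{NuKappa}) below. A weak solution is a pair
$(u,\theta)$, weakly continuous from $[0,\infty)$ to $L^2(\bR^3)$, with
$\nabla_xu,\nabla_x\theta\in L^2(dtdx)$, that satisfies (\ref{NSF}) in the
sense of distributions, the first equation being tested against
divergence-free fields. Let $P$ be the Leray projection. It is a bounded
Fourier multiplier, and so acts on every $H^s(\bR^3)$.

\begin{Thm}[Golse and Saint-Raymond]\label{Main}
Assume (\ref{Cutoff}), and let $F_\eps$ be renormalized solutions of
(\ref{Boltz}) whose initial data satisfy (\ref{Data}). Let $g$ be the weak
limit of $g_\eps$ in $L^1_{loc}(dtdx;L^1(Mdv))$ along a sequence $\eps\to0$.
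Then
\begin{equation}\label{Formg}
g=u(t,x)\cdot v+\theta(t,x)\tfrac12(|v|^2-5),
\end{equation}
where $(u,\theta)$ is a weak solution of (\ref{NSF}). Its initial data are
\begin{equation}\label{InData}
\begin{aligned}
u^{in}&=\lim_{\eps\to0}P\Big(\frac1\eps\int vF^{in}_\eps dv\Big),\\
\theta^{in}&=\lim_{\eps\to0}\frac1\eps\int(\tfrac15|v|^2-1)(F^{in}_\eps-M)\,dv,
\end{aligned}
\end{equation}
these being weak limits in $H^{-2}(\bR^3)$ along a subsequence. For each
$t\ge0$,
\begin{equation}\label{Energy}
\begin{aligned}
\int\big(\tfrac12|u|^2+\tfrac54\theta^2\big)(t,x)\,dx
&+\int_0^t\!\!\int\big(\nu|\nabla_xu|^2+\tfrac52\kappa|\nabla_x\theta|^2\big)dxds\\
&\le\varliminf_{\eps\to0}\frac1{\eps^2}H(F^{in}_\eps|M).
\end{aligned}
\end{equation}
\end{Thm}

This is Theorem 2.4 of \cite{GSR}, with three tacit conventions of that paper
made explicit. The solutions satisfy (\ref{EntIneq}); the kernel is rotation
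invariant, which is what makes $\nu$ and $\kappa$ scalars; and the lower limit
in (\ref{Energy}) is taken along the sequence that defines $g$. When
$\eps^{-2}H(F^{in}_\eps|M)\to\frac12\int|u^{in}|^2dx$, the inequality
(\ref{Energy}) shows that $u$ is a Leray solution.

\subsection{Tools and notation}

Let $\Lam=1+|v|$ and
$$
\delta\varphi=\varphi'+\varphi'_1-\varphi-\varphi_1,\qquad
\overline\Psi(v)=\iint\Psi\,b\,M_1dv_1d\omega ,
$$
so that $\la\varphi\overline\Psi\ra=\lA\varphi\Psi\rA$. By (\ref{Cutoff}),
$\int b\,d\omega\le C(\Lam+\Lam_1)$. Hence the collision frequency
$a=\overline1$ satisfies $a\le C\Lam$, and
\begin{equation}\label{Product}
\begin{aligned}
\|\varphi\psi_1\|_\mu&\le
C\big(\|\Lam^{1/2}\varphi\|\,\|\psi\|+\|\varphi\|\,\|\Lam^{1/2}\psi\|\big),\\
\|\Lam^{-1}\overline\Psi\|&\le C\|\Psi\|_\mu .
\end{aligned}
\end{equation}

\smallskip
\noindent\underline{Collision symmetries.}
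The measure $\mu$ is invariant under $v\leftrightarrow v_1$ and under
$(v,v_1)\leftrightarrow(v',v'_1)$. If $\Psi$ is even under the first map and
odd under the second, as $q_\eps$ and $\delta\varphi$ are, then
\begin{equation}\label{Sym}
\lA\varphi\Psi\rA=-\tfrac14\lA\Psi\,\delta\varphi\rA
\qquad\hbox{whenever }\varphi\Psi\in L^1(d\mu).
\end{equation}

\smallskip
\noindent\underline{The linearized operator.}
Let $\cL\varphi=-\overline{\delta\varphi}$. By (\ref{Sym}),
$\la\varphi\cL\varphi\ra=\frac14\|\delta\varphi\|_\mu^2$. We use the following
classical result.

\begin{Thm}[Grad \cite{Grad}]\label{GradThm}
Under (\ref{Cutoff}), $\cL$ is a nonnegative self-adjoint Fredholm operator
on $L^2(Mdv)$, with domain $D(\cL)=\{\varphi:\|(1+a)\varphi\|<\infty\}$. Its
nullspace is spanned by $1$, $|v|^2$ and the components of $v$. In particular,
if $\Pi$ is the orthogonal projection on $\Ker\cL$,
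\begin{equation}\label{Gap}
\|\varphi-\Pi\varphi\|\le C\|\delta\varphi\|_\mu,\qquad\varphi\in D(\cL).
\end{equation}
\end{Thm}

Note that $\|\varphi\|_\mu<\infty$ for $\varphi\in D(\cL)$, that
$\delta\xi=0$ for $\xi\in\Ker\cL$, and that
\begin{equation}\label{PiBound}
|\Pi\varphi|\le C\Lam^2\la\Lam^2|\varphi|\ra\le C\Lam^2\|\varphi\| .
\end{equation}
The entries of
$$
A=v\otimes v-\tfrac13|v|^2I,\qquad B=\tfrac12(|v|^2-5)v
$$
are orthogonal to $\Ker\cL$. Hence $A=\cL\hat A$ and $B=\cL\hat B$ for unique
$\hat A,\hat B$ with entries in $D(\cL)\cap(\Ker\cL)^\perp$. We set
\begin{equation}\label{NuKappa}
\nu=\tfrac1{10}\la\hat A:A\ra,\qquad\kappa=\tfrac2{15}\la\hat B\cdot B\ra .
\end{equation}
(If $\cD^*$ is the Legendre dual of $\frac18\|\delta\varphi\|_\mu^2$, these
are the numbers $\frac15\cD^*(A)$ and $\frac4{15}\cD^*(B)$ of \cite{GSR}.)
Since $\cL$ commutes with orthogonal transformations of $v$, the following
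tensors are isotropic, and so are determined by their traces:
\begin{equation}\label{Isotropy}
\begin{gathered}
\la\hat A_{ij}A_{kl}\ra=\nu\big(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}
-\tfrac23\delta_{ij}\delta_{kl}\big),\qquad
\la\hat B_iB_j\ra=\tfrac52\kappa\,\delta_{ij},\\
\la\hat A_{ij}B_k\ra=\la\hat B_kA_{ij}\ra=0 .
\end{gathered}
\end{equation}

\smallskip
\noindent\underline{Conventions.}
From now on the hypotheses of Theorem \ref{Main} are in force, and $\eps$ runs
through a sequence in $(0,1]$ tending to $0$. Constants never depend on
$\eps$. The notation $L^p_{loc}$ and the word ``locally'' refer to compact
sets $K\subset[0,\infty)\times\bR^3$ in the variables $(t,x)$. Until Section
\ref{Conclusion} we mostly drop the index $\eps$. We write
\begin{equation}\label{DefZ}
\ell=\Pi f,\qquad w=f-\Pi f,\qquad Z=\cH+\|q\|_\mu .
\end{equation}
By Proposition \ref{Apriori}, $Z$ is bounded in $L^1_{loc}$ and
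$\|\ell\|^2+\|w\|^2=\|f\|^2\le Z$.

A sequence $\rho_\eps(t,x)$, bounded in $L^\infty_tL^2_x$, is called
\emph{equicontinuous in $x$} if
$$
\lim_{y\to0}\ \sup_\eps\|\rho_\eps(t,x+y)-\rho_\eps(t,x)\|_{L^2(K)}=0
\quad\hbox{for each compact }K .
$$
Let $j_\lambda$ be a standard mollifier in $x$. For such a sequence,
\begin{equation}\label{Mollify}
j_\lambda\star\rho_\eps-\rho_\eps\to0\quad
\hbox{in $L^2_{loc}$ as $\lambda\to0$, uniformly in $\eps$},
\end{equation}
while, for fixed $\lambda$, $j_\lambda\star\rho_\eps$ and each of its
$x$-derivatives are bounded in $L^\infty$. In particular, $\rho_\eps^2$ is
locally uniformly integrable.

\subsection{Plan of the proof of Theorem \ref{Main}}\label{Plan}

Call $\Gamma\in C^\infty([0,\infty))$ \emph{admissible} if $\Gamma(1)=0$,
$\Gamma'(1)=1$ and $\Gamma$ is constant near infinity. Given such a $\Gamma$,
put
$$
\phi=\frac{\Gamma(G)}\eps,\qquad\psi=\frac{\Gamma'(G)\sqrt G-1}\eps .
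$$
Both numerators are bounded Lipschitz functions of $\eps f=\sqrt G-1$ that
vanish at $0$. Thus
\begin{equation}\label{PhiPsi}
|\phi|+|\psi|\le C_\Gamma\min(|f|,1/\eps).
\end{equation}
We have $G'G'_1-GG_1=2\eps^2q\sqrt{GG_1}+\eps^4q^2$ and
$\Gamma'(G)\sqrt{GG_1}=(1+\eps\psi)(1+\eps f_1)$. Therefore (\ref{RenormEq})
takes the form
\begin{equation}\label{Master}
\begin{gathered}
(\eps\partial_t+v\cdot\nabla_x)\phi=2\overline q+\eps\overline r,\\
r=2(\psi+f_1+\eps\psi f_1)\,q+\eps\Gamma'(G)\,q^2 .
\end{gathered}
\end{equation}
This is the only form of the Boltzmann equation that we use.

\smallskip
\noindent\underline{\it Step 1.}
Section \ref{Velocity} contains inequalities in the $v$ variable alone. In
Section \ref{Compactness} we combine them with (\ref{Master}) to show that the
moments of $f$ are equicontinuous in $x$ and that $w\to0$ strongly.

\smallskip
\noindent\underline{\it Step 2.}
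In Sections \ref{Defects}--\ref{Conclusion} we fix one admissible $\Gamma$
with $\Gamma(z)=z-1$ on $[0,4]$. We cut off large velocities by
$\chi=\indc_{|v|\le\eps^{-1/4}}$, which satisfies
\begin{equation}\label{Chi}
\Lam^2\chi\le4\eps^{-1/2},\qquad0\le1-\chi\le\eps^3\Lam^{12},
\end{equation}
and we consider the moments
$$
u_\eps=\la v\chi\phi\ra,\qquad p_\eps=\la\tfrac13|v|^2\chi\phi\ra,\qquad
\theta_\eps=\la(\tfrac15|v|^2-1)\chi\phi\ra .
$$
Define the fluxes and the conservation defects by
$$
\bF_\eps(\zeta)=\frac1\eps\la\zeta\chi\phi\ra,\qquad
\bD_\eps(\xi)=\frac2\eps\lA\xi\chi q\rA+\lA\xi\chi r\rA .
$$
Taking moments of (\ref{Master}) gives
\begin{equation}\label{Moments}
\begin{aligned}
\partial_tu_\eps+\tfrac1\eps\nabla_xp_\eps+\Div_x\bF_\eps(A)&=\bD_\eps(v),\\
\partial_tp_\eps+\tfrac5{3\eps}\Div_xu_\eps+\tfrac23\Div_x\bF_\eps(B)
&=\bD_\eps(\tfrac13|v|^2),\\
\partial_t\theta_\eps+\tfrac25\Div_x\bF_\eps(B)&=\bD_\eps(\tfrac15|v|^2-1).
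\end{aligned}
\end{equation}
The defects are shown to vanish in Section \ref{Defects}, and the fluxes are
computed in Section \ref{Fluxes}. Section \ref{Conclusion} passes to the limit
in (\ref{Moments}).

\section{Pointwise controls in the velocity variable}\label{Velocity}

In this section $(t,x)$ is any point where $Z<\infty$, and the constants do
not depend on that point.

\begin{Prop}\label{Weights}
(a) One has
$$
\|\Lam f\|^2+\frac1\eps\|w\|\le CZ .
$$

(b) If $|\varphi|\le c\min(|f|,\eps^{-1}e^{|v|^2/8})$, then
$\|\Lam^k\varphi\|^2\le C_{c,k}Z$ for each $k\ge0$.
\end{Prop}

\begin{proof}
Let $\varphi$ be as in (b). Then
$$
\varphi^2\le c|\varphi|(|\ell|+|w|)
\le c^2\big(|f||\ell|+\eps^{-1}e^{|v|^2/8}|w|\big).
$$
Since $\Lam^{2k}e^{|v|^2/8}\in L^2(Mdv)$, the Cauchy-Schwarz inequality and
(\ref{PiBound}) give
\begin{equation}\label{Moderate}
\|\Lam^k\varphi\|^2\le C_{c,k}\big(\|f\|^2+\eps^{-1}\|w\|\big).
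\end{equation}
Thus (b) is a consequence of (a).

Let $E=\{v:G\le e^{2+|v|^2/4}\}$. The function $\varphi=f\indc_E$ satisfies
the hypothesis of (b) with $c=e$. Outside $E$ we have
$h(G)\ge G(1+\frac14|v|^2)$, whence
\begin{equation}\label{Large}
\eps^2\Lam^2f^2\le\Lam^2G\le5h(G)\qquad\hbox{outside }E .
\end{equation}
Adding the two contributions, we find
\begin{equation}\label{Loop1}
\|\Lam f\|^2\le C\big(Z+\eps^{-1}\|w\|\big).
\end{equation}
In particular $\|\Lam f\|$ is finite, and $f\in D(\cL)$. Next, substituting
$\sqrt G=1+\eps f$ in the definition of $q$ gives
\begin{equation}\label{DeltaF}
\frac1\eps\delta f=q-(f'f'_1-ff_1).
\end{equation}
By (\ref{Gap}), the invariance of $\mu$ and (\ref{Product}),
\begin{equation}\label{Loop2}
\frac1\eps\|w\|\le C\big(\|q\|_\mu+2\|ff_1\|_\mu\big)
\le C\big(Z+Z^{1/2}\|\Lam f\|\big).
\end{equation}
Inserting (\ref{Loop2}) in (\ref{Loop1}) yields
$\|\Lam f\|^2\le CZ+\frac12\|\Lam f\|^2$. Hence $\|\Lam f\|^2\le CZ$, and
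(\ref{Loop2}) completes the proof of (a).
\end{proof}

The next inequality bounds the $L^2$ norm of $f$ in $v$ by a weighted $L^1$
norm, up to an arbitrarily small multiple of $Z$.

\begin{Prop}\label{Reverse}
Let $m=\la\Lam^2|f|\ra$. For each $\eta>0$ there is $C_\eta$ such that
$$
\|f\|^2\le\eta Z+C_\eta m^2 .
$$
\end{Prop}

\begin{proof}
Since $h(z)/z\to\infty$ at infinity,
$(\sqrt z-1)^2\le\eta h(z)+C_\eta|\sqrt z-1|$ for all $z\ge0$. Hence
$$
\|w\|^2\le\|f\|^2\le\eta Z+C_\eta\frac m\eps .
$$
Multiply this by $\|w\|$, which is at most $\min(Z^{1/2},C\eps Z)$. With
Young's inequality, we get
$$
\|w\|^3\le\eta Z^{3/2}+C'_\eta mZ\le2\eta Z^{3/2}+C''_\eta m^3 .
$$
As $\eta$ is arbitrary, $\|w\|^2$ obeys the stated bound. Finally
$\|\ell\|\le Cm$ by (\ref{PiBound}).
\end{proof}

\section{Compactness of the fluctuations}\label{Compactness}

We begin with the one property of free transport that the proof requires. In
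the next statement, $\|\cdot\|_p$ is the norm of
$L^p(\bR\times\bR^3\times\bR^3;dtdxMdv)$.

\begin{Lem}\label{Averaging}
Let $(\eps\partial_t+v\cdot\nabla_x)\Phi=S_1+S_2$ in the sense of
distributions, with $\Phi\in L^2\cap L^\infty$, $S_1\in L^1$ and
$S_2\in L^2$. Put
$$
N=\|\Phi\|_2^2+\|\Phi\|_\infty\|S_1\|_1+\|\Phi\|_2\|S_2\|_2 .
$$
Let $\xi(v)$ be measurable with at most polynomial growth. Then both
$\rho=\la\xi\Phi\ra$ and $\rho=\la\xi|\Phi|\ra$ satisfy
$$
\iint|\rho(t,x+y)-\rho(t,x)|^2dtdx\le C_\xi N|y|^{1/2},\qquad y\in\bR^3 .
$$
\end{Lem}

\begin{proof}
The shifts $\tau_s\Phi(t,x,v)=\Phi(t+\eps s,x+sv,v)$ preserve every $L^p$
norm, and for $s>0$
$$
\tau_s\Phi-\Phi=\int_0^s\tau_{s'}(S_1+S_2)\,ds' .
$$
Multiplying by $\tau_s\Phi-\Phi$ and integrating gives
$\|\tau_s\Phi-\Phi\|_2^2\le2Ns$. By the triangle inequality, $|\Phi|$
satisfies the same bound. Let $\Psi$ be $\Phi$ or $|\Phi|$, and let
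$\Psi^s=\frac1s\int_0^s\tau_{s'}\Psi\,ds'$. Then
\begin{equation}\label{Rough}
\iint|\la\xi(\Psi-\Psi^s)\ra|^2dtdx\le2\|\xi\|^2Ns .
\end{equation}

Let $\cF$ be the Fourier transform in $(t,x)$, with dual variables $(k_0,k)$.
We have $\cF\Psi^s=J(s(\eps k_0+v\cdot k))\cF\Psi$, where
$J(z)=(e^{iz}-1)/(iz)$ belongs to $L^2(\bR)$. Use
$\xi^2M\le C_\xi e^{-|v|^2/4}$ and integrate first over the components of $v$
orthogonal to $k$. This gives
$$
\la\xi^2|J(s(\eps k_0+v\cdot k))|^2\ra
\le C_\xi\int_\bR|J(s\eps k_0+s|k|z)|^2dz\le\frac{C_\xi}{s|k|}.
$$
Hence $|\cF\la\xi\Psi^s\ra|^2\le C_\xi(s|k|)^{-1}\la|\cF\Psi|^2\ra$ by the
Cauchy-Schwarz inequality. Since $|e^{ik\cdot y}-1|^2\le2|k||y|$, Plancherel's
theorem and (\ref{Rough}) bound the integral in the statement by
$C_\xi N(s+|y|/s)$. Take $s=|y|^{1/2}$.
\end{proof}

To apply the lemma to (\ref{Master}), observe that
$|r|\le C_\Gamma(f^2+f_1^2+q^2)$ by (\ref{PhiPsi}). By (\ref{Product}) and
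Proposition \ref{Weights} (a), for every admissible $\Gamma$,
\begin{equation}\label{BoundR}
\lA|r|\rA\le C_\Gamma\big(Z+\|q\|_\mu^2\big),
\quad\hbox{which is bounded in }L^1_{loc}.
\end{equation}

\begin{Prop}\label{Equicont}
If $\xi(v)$ has at most polynomial growth, then $\la\xi f\ra$ and
$\la\xi|f|\ra$ are equicontinuous in $x$.
\end{Prop}

\begin{proof}
Let $\Gamma$ be admissible and let
$0\le\alpha\in C_c^\infty((0,\infty)\times\bR^3)$. By (\ref{Master}), Lemma
\ref{Averaging} applies to
$$
\Phi=\frac{\alpha\phi}\Lam,\qquad S_1=\frac{\eps\alpha\overline r}\Lam,\qquad
S_2=\frac{2\alpha\overline q+\phi\,(\eps\partial_t+v\cdot\nabla_x)\alpha}\Lam .
$$
By (\ref{Entropy}), (\ref{Product}), (\ref{PhiPsi}) and (\ref{BoundR}),
$$
\|\Phi\|_2+\|S_2\|_2\le C,\qquad\|\Phi\|_\infty\le C/\eps,\qquad
\|S_1\|_1\le C\eps .
$$
Thus $N$ is bounded independently of $\eps$. Using the weight $\Lam\xi$ in the
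lemma, we obtain the equicontinuity of $\la\xi\phi\ra$ and $\la\xi|\phi|\ra$
on compact subsets of $\{t>0\}$. These averages are bounded in
$L^\infty_tL^2_x$, so that a strip $0\le t\le t_0$ contributes $O(t_0)$ to
their squared $L^2$ norms. They are therefore equicontinuous in $x$.

Now choose $\gamma_n\in C_c^\infty((0,\infty))$ with $0\le\gamma_n\le1$ and
$\gamma_n=1$ on $[1/n,n]$, for $n\ge2$. The functions
$\Gamma_n(z)=\int_1^z\gamma_n(y)y^{-1/2}dy$ are admissible. Since $h(0)=1$ and
$h(z)/z\to\infty$,
$$
\big(\Gamma_n(z)-2(\sqrt z-1)\big)^2\le\tfrac4n\indc_{z<1/n}+4z\indc_{z>n}
\le\eta_nh(z),\qquad\eta_n\to0 .
$$
By (\ref{Entropy}), $\Gamma_n(G)/\eps\to2f$ in $L^\infty(dt;L^2(Mdvdx))$ as
$n\to\infty$, uniformly in $\eps$. The same holds for the absolute values, and
equicontinuity passes to such uniform limits.
\end{proof}

We call a sequence $\varphi=\varphi_\eps(t,x,v)$ a \emph{truncation of $f$} if
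$$
|\varphi|\le C/\eps\quad\hbox{everywhere},\qquad
|\varphi-f|\le C\eps f^2\quad\hbox{where }\eps|f|\le1 .
$$
A truncation satisfies $|\varphi-f|\le C|f|\min(1,\eps|f|)$, and in particular
$|\varphi|\le C|f|$. The next proposition contains all the strong convergence
that the defects and the fluxes require.

\begin{Prop}\label{Strong}
The sequence $\|f\|^2$ is locally uniformly integrable. If $\varphi$ is a
truncation of $f$ and $k\ge0$, then
$$
\|\Lam^{1/2}w\|,\qquad\|\Lam^k(\varphi-\ell)\|\qquad\hbox{and}\qquad
\|f\|\,\|\Lam^k\eps\varphi\|
$$
tend to $0$ in $L^2_{loc}$.
\end{Prop}

\begin{proof}
By Proposition \ref{Equicont}, $m=\la\Lam^2|f|\ra$ is equicontinuous in $x$,
so that $m^2$ is locally uniformly integrable. As $Z$ is bounded in
$L^1_{loc}$, Proposition \ref{Reverse} gives the first assertion. By Vitali's
theorem, any sequence of functions of $(t,x)$ that is dominated by $C\|f\|$
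and tends to $0$ locally in measure then tends to $0$ in $L^2_{loc}$.

We have $|\varphi-\ell|\le C(|w|+|\ell|\,|\eps f|^{1/2})$, and
$\la\ell^2|f|\ra\le C\|f\|^3$ by (\ref{PiBound}). With Proposition
\ref{Weights}, this gives
$$
\|w\|\le C\eps Z,\qquad\|\varphi-\ell\|\le C(\eps Z+\eps^{1/2}Z^{3/4}),\qquad
\|f\|\,\|\Lam^k\eps\varphi\|\le C\eps Z .
$$
These three quantities therefore tend to $0$ locally in measure. Each is
dominated by $C\|f\|$, and so tends to $0$ in $L^2_{loc}$. To insert the
weights, use the Cauchy-Schwarz inequality, (\ref{PiBound}) and Proposition
\ref{Weights} again:
$$
\begin{aligned}
\|\Lam^{1/2}w\|^2&\le\|w\|\,\|\Lam w\|\le C\|w\|Z^{1/2},\\
\|\Lam^k(\varphi-\ell)\|^2&\le\|\varphi-\ell\|\,\|\Lam^{2k}(\varphi-\ell)\|
\le C\|\varphi-\ell\|Z^{1/2}.
\end{aligned}
$$
The right-hand sides tend to $0$ in $L^1_{loc}$.
\end{proof}

\noindent\textbf{Remark.}
The same interpolation gives $\|\Lam^{p/2}w\|\to0$ in $L^2_{loc}$ for each
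$p<2$. With (\ref{PiBound}), it follows that $\Lam^pf^2$ is uniformly
integrable on $K\times\bR^3$ for $dtdxMdv$. This recovers Proposition 4.1 of
\cite{GSR}, the main technical result of that paper.

\section{Disappearance of the conservation defects}\label{Defects}

From here on, $\Gamma(z)=z-1$ on $[0,4]$. The set $\{G\le4\}$ is the set
$\{\eps|f|\le1\}$, and on it $\psi=f$ and $\phi=2f+\eps f^2$. In view of
(\ref{PhiPsi}), both $\psi$ and $\phi/2$ are truncations of $f$.

\begin{Prop}\label{DefectProp}
For each $\xi\in\Ker\cL$, one has $\bD_\eps(\xi)\to0$ in $L^1_{loc}$.
\end{Prop}

\begin{proof}
The function $\ell+\ell_1$ is invariant under both collision symmetries, and
$\delta\xi=0$. Hence (\ref{Sym}) gives
\begin{equation}\label{Cancel}
\lA\xi\,(\eps^{-1}+\ell+\ell_1)\,q\rA=0 .
\end{equation}
In the expression (\ref{Master}) for $r$, write
$$
\psi+f_1+\eps\psi f_1=\ell+\ell_1+R,\qquad
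R=(\psi-\ell)+(1+\eps\psi)w_1+\eps\psi\,\ell_1 .
$$
Subtracting twice (\ref{Cancel}) from $\bD_\eps(\xi)$ leaves
$$
\bD_\eps(\xi)=2\lA\xi(\chi-1)(\eps^{-1}+\ell+\ell_1)q\rA
+\eps\lA\xi\chi\Gamma'(G)q^2\rA+2\lA\xi\chi Rq\rA .
$$
Since $|\xi|\le C\Lam^2$, it follows from (\ref{Chi}) and (\ref{PiBound}) that
$$
|\bD_\eps(\xi)|\le C\|q\|_\mu
\big(\eps^2+\eps^3\|f\|+\eps^{1/2}\|q\|_\mu+\|\Lam^2R\|_\mu\big).
$$
The factor $\|q\|_\mu$ is bounded in $L^2(dtdx)$. As $\eps\psi$ is bounded,
(\ref{Product}) and (\ref{PiBound}) give
$$
\|\Lam^2R\|_\mu\le C\big(\|\Lam^3(\psi-\ell)\|+\|\Lam^{1/2}w\|
+\|f\|\,\|\Lam^3\eps\psi\|\big),
$$
which tends to $0$ in $L^2_{loc}$ by Proposition \ref{Strong}.
\end{proof}

\section{Asymptotic form of the fluxes}\label{Fluxes}

Since $\phi/2$ is a truncation of $f$, Proposition \ref{Strong} and
(\ref{Chi}) imply that
\begin{equation}\label{Same}
\|\chi\phi-\phi\|+\|\phi-2\ell\|+\|\phi-2f\|\to0\quad\hbox{in }L^2_{loc}.
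\end{equation}
In this section, $o(1)$ stands for a term that tends to $0$ in $L^1_{loc}$.

\begin{Prop}\label{FluxProp}
The fluxes are bounded in $L^1_{loc}$, and
$$
\begin{aligned}
\bF_\eps(A)&=u_\eps\otimes u_\eps-\tfrac13|u_\eps|^2I-2\lA\hat Aq\rA+o(1),\\
\bF_\eps(B)&=\tfrac52\theta_\eps u_\eps+p_\eps u_\eps-2\lA\hat Bq\rA+o(1).
\end{aligned}
$$
\end{Prop}

\begin{proof}
Let $\zeta$ be an entry of $A$ or $B$, and let $\hat\zeta$ be the
corresponding entry of $\hat A$ or $\hat B$. Write $\phi=2f+\eps f\sigma$,
with $\sigma=f$ where $\eps|f|\le1$ and $\sigma=(\phi-2f)/(\eps f)$ elsewhere.
By (\ref{PhiPsi}), $\sigma$ is a truncation of $f$. By (\ref{PhiPsi}) and
(\ref{Chi}), removing $\chi$ changes the flux by $O(\eps)$ uniformly, so that
\begin{equation}\label{Split}
\bF_\eps(\zeta)=\la\zeta f\sigma\ra+\frac2\eps\la\zeta f\ra+o(1).
\end{equation}

For the first term, $f\sigma-\ell^2=f(\sigma-\ell)+w\ell$, and Proposition
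\ref{Strong} gives
$$
|\la\zeta f\sigma\ra-\la\zeta\ell^2\ra|
\le C\|f\|\big(\|\Lam^3(\sigma-\ell)\|+\|w\|\big)=o(1).
$$
For the second, $\la\zeta f\ra=\la\hat\zeta\cL f\ra=-\lA\hat\zeta\,\delta f\rA$,
and (\ref{DeltaF}) gives
$$
\frac2\eps\la\zeta f\ra=-2\lA\hat\zeta q\rA+2\lA\hat\zeta(f'f'_1-ff_1)\rA .
$$
In the last bracket we may replace $f$ with $\ell$ up to $o(1)$. Indeed
$\|\hat\zeta\|_\mu<\infty$, and by (\ref{Product}) and Propositions
\ref{Weights} and \ref{Strong},
$$
\|f'f'_1-\ell'\ell'_1\|_\mu=\|ff_1-\ell\ell_1\|_\mu=\|wf_1+\ell w_1\|_\mu
\le C\|\Lam^{1/2}w\|Z^{1/2}=o(1).
$$
Squaring $\ell'+\ell'_1=\ell+\ell_1$ shows that
$2(\ell'\ell'_1-\ell\ell_1)=-\delta(\ell^2)$. Therefore
$2\lA\hat\zeta(\ell'\ell'_1-\ell\ell_1)\rA=\la\hat\zeta\cL(\ell^2)\ra
=\la\zeta\ell^2\ra$, and (\ref{Split}) becomes
$$
\bF_\eps(\zeta)=\tfrac12\la\zeta(2\ell)^2\ra-2\lA\hat\zeta q\rA+o(1).
$$
By (\ref{Entropy}), this is bounded in $L^1_{loc}$. By (\ref{Same}) and
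(\ref{PiBound}), we may replace $2\ell$ with
$$
\Pi(\chi\phi)=p_\eps+u_\eps\cdot v
+(\theta_\eps+\tfrac25p_\eps)\tfrac12(|v|^2-5).
$$
It remains to expand the square. The tensor $A$ is orthogonal to odd functions
and to radial functions, while $B$ is orthogonal to even functions and to $v$.
The terms that survive are given by
$\frac12\la A(u\cdot v)^2\ra=u\otimes u-\frac13|u|^2I$ and
$\la B\otimes B\ra=\frac52I$.
\end{proof}

\section{Proof of Theorem \ref{Main}}\label{Conclusion}

We restore the index $\eps$. By (\ref{Entropy}) and (\ref{PhiPsi}), we can
pass to a subsequence along which $\eps^{-2}H(F^{in}_\eps|M)$ tends to its
lower limit, $q_\eps\rightharpoonup q_0$ in $L^2(dtdxd\mu)$, and
$(u_\eps,\theta_\eps)|_{t=0}\rightharpoonup(u_0,\theta_0)$ in $L^2(\bR^3)$.
The limit $q_0$ has the same parities as $q_\eps$ under the collision
symmetries.

By (\ref{Same}) and Propositions \ref{Apriori} and \ref{Equicont}, the moments
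$u_\eps,p_\eps,\theta_\eps$ are equicontinuous in $x$, and converge in
$L^\infty_tL^2_x$ weak-$*$ to
$$
u=\la vg\ra,\qquad p=\la\tfrac13|v|^2g\ra,\qquad
\theta=\la(\tfrac15|v|^2-1)g\ra .
$$

\subsection{The constraints and the diffusion terms}

\begin{Prop}\label{Diffusion}
One has $p=0$ and $\Div_xu=0$, and $g$ has the form (\ref{Formg}). Moreover
$\nabla_xu$ and $\nabla_x\theta$ belong to $L^2(dtdx)$, and
\begin{gather}
2\lA\hat Aq_0\rA=\nu(\nabla_xu+\nabla_xu^T),\qquad
2\lA\hat Bq_0\rA=\tfrac52\kappa\nabla_x\theta,\label{Laws}\\
\int\big(\nu|\nabla_xu|^2+\tfrac52\kappa|\nabla_x\theta|^2\big)dx
\le\int\|q_0\|_\mu^2dx\quad\hbox{for a.e. }t.\label{Dissip}
\end{gather}
\end{Prop}

\begin{proof}
Since $w_\eps\to0$, we have
$g=\Pi g=p+u\cdot v+(\theta+\frac25p)\frac12(|v|^2-5)$. By (\ref{Same}),
(\ref{Product}) and (\ref{BoundR}), we can pass to the limit in
(\ref{Master}):
\begin{equation}\label{Limit}
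v\cdot\nabla_xg=2\overline{q_0}.
\end{equation}
After testing in $(t,x)$, the left side is a polynomial in $v$ and the right
side is of the form $\overline\Psi$ with $\Psi\in L^2(d\mu)$. Hence
(\ref{Limit}) may be paired with any element of $D(\cL)$.

Pairing with $1$ and $v$ annihilates the right side, by (\ref{Sym}), and gives
$\Div_xu=0$ and $\nabla_xp=0$. As $p\in L^\infty_tL^2_x$, we get $p=0$ and
(\ref{Formg}). Consequently
$v\cdot\nabla_xg=A:\nabla_xu+B\cdot\nabla_x\theta$. Pairing with $\hat A$ and
$\hat B$ and using (\ref{Isotropy}) gives (\ref{Laws}). Thus $\nabla_x\theta$
and $\nabla_xu+\nabla_xu^T$ are in $L^2(dtdx)$. So is $\nabla_xu$, because
$\Div_xu=0$ and Plancherel's theorem give
$\int|\nabla_xu|^2dx=\frac12\int|\nabla_xu+\nabla_xu^T|^2dx$.

Finally let $\varphi=\hat A:\nabla_xu+\hat B\cdot\nabla_x\theta$, so that
$\cL\varphi=2\overline{q_0}$. By (\ref{Sym}),
$$
\la\varphi\cL\varphi\ra=2\lA\varphi q_0\rA=-\tfrac12\lA q_0\,\delta\varphi\rA
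\le\|q_0\|_\mu\la\varphi\cL\varphi\ra^{1/2}.
$$
By (\ref{Isotropy}), $\la\varphi\cL\varphi\ra=
\frac\nu2|\nabla_xu+\nabla_xu^T|^2+\frac52\kappa|\nabla_x\theta|^2$, and
(\ref{Dissip}) follows.
\end{proof}

\subsection{The convection terms}

The fields $u_\eps$ and $p_\eps$ may oscillate rapidly in time. The local
argument of \cite{LM1} shows that these oscillations contribute only a
gradient.

\begin{Prop}\label{Convection}
Let $U$ be a divergence-free vector field and $\Theta$ a scalar function, both
in $C_c^\infty([0,\infty)\times\bR^3)$. Then
$$
\iint u_\eps\otimes u_\eps:\nabla_xU\,dtdx\to\iint u\otimes u:\nabla_xU\,dtdx,
$$
$$
\iint\theta_\eps u_\eps\cdot\nabla_x\Theta\,dtdx
\to\iint\theta u\cdot\nabla_x\Theta\,dtdx,\qquad
\iint p_\eps u_\eps\cdot\nabla_x\Theta\,dtdx\to0 .
$$
\end{Prop}

\begin{proof}
The products are bounded in $L^\infty_tL^1_x$, so we may suppose that $U$ and
$\Theta$ vanish near $t=0$. By (\ref{Mollify}), it is enough to prove the
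statement after convolving $u_\eps,p_\eps,\theta_\eps$ and their limits with a
fixed $j_\lambda$. We keep the same letters for the mollified fields. They are
bounded in $L^\infty$, as are their $x$-derivatives. By (\ref{Moments}) and
Propositions \ref{DefectProp} and \ref{FluxProp}, the quantities
$$
X_\eps=\partial_tu_\eps+\tfrac1\eps\nabla_xp_\eps,\qquad
Y_\eps=\partial_tp_\eps+\tfrac5{3\eps}\Div_xu_\eps,\qquad
\partial_t\theta_\eps
$$
and their $x$-derivatives are bounded in $L^1_{loc}$.

Let $\Omega_\eps=\Curl_xu_\eps$. Since $\partial_t\Omega_\eps=\Curl_xX_\eps$,
both $\Omega_\eps$ and $\theta_\eps$ are bounded in $W^{1,1}_{loc}$ in the
variables $(t,x)$. By Rellich's theorem they converge strongly in $L^1_{loc}$,
to $\Omega=\Curl_xu$ and $\theta$. Hence $\theta_\eps u_\eps\to\theta u$ and
$\Omega_\eps\times u_\eps\to\Omega\times u$ in the sense of distributions.
Next, the product rule in $W^{1,1}_{loc}\cap L^\infty$ gives
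$$
\begin{aligned}
\Div_x(u_\eps\otimes u_\eps)&=\Omega_\eps\times u_\eps
+\nabla_x\big(\tfrac12|u_\eps|^2-\tfrac3{10}p_\eps^2\big)
+\tfrac35\eps\big(p_\eps X_\eps+u_\eps Y_\eps-\partial_t(p_\eps u_\eps)\big),\\
\Div_x(p_\eps u_\eps)&=\eps\big(u_\eps\cdot X_\eps+\tfrac35p_\eps Y_\eps
-\partial_t(\tfrac12|u_\eps|^2+\tfrac3{10}p_\eps^2)\big).
\end{aligned}
$$
The terms with a factor $\eps$ tend to $0$ in the sense of distributions, and
gradients vanish against $U$. This concludes the proof, because
$\Div_x(u\otimes u)=\Omega\times u+\frac12\nabla_x|u|^2$ when $\Div_xu=0$.
\end{proof}

\subsection{Conclusion of the proof}\

\smallskip
\noindent\underline{The equations.}
The moments $u_\eps$ and $\theta_\eps$ are continuous in $t$ with values in
$L^1_{loc}(\bR^3)$, by Definition \ref{Renorm}. We may therefore test the
first and third equations of (\ref{Moments}) against $U$ and $\Theta$ as in
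Proposition \ref{Convection}. The term $\nabla_xp_\eps$ and the multiple of
$I$ in $\bF_\eps(A)$ drop out. Propositions \ref{DefectProp}, \ref{FluxProp},
\ref{Diffusion} and \ref{Convection} then give
$$
\begin{aligned}
\iint\big(u\cdot\partial_tU+(u\otimes u-\nu\nabla_xu):\nabla_xU\big)dtdx
+\int u_0\cdot U|_{t=0}\,dx&=0,\\
\iint\big(\theta\,\partial_t\Theta
+(\theta u-\kappa\nabla_x\theta)\cdot\nabla_x\Theta\big)dtdx
+\int\theta_0\,\Theta|_{t=0}\,dx&=0 .
\end{aligned}
$$
Here $\nabla_xu^T$ does not contribute, since $\Div_xU=0$. This is the weak
form of (\ref{NSF}). It shows that the integrals of $u$ and $\theta$ against
time-independent test functions of the same kind agree a.e. with continuous
functions of $t$. Now $(u,\theta)\in L^\infty_tL^2_x$, and divergence-free
test fields are dense in $PL^2(\bR^3)$. Hence, after modification on a null
set of times, $(u,\theta)$ is weakly continuous in $L^2(\bR^3)$, with initial
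value $(Pu_0,\theta_0)$.

\smallskip
\noindent\underline{The initial data.}
We compare $g_\eps$ with $\chi\phi_\eps$ at $t=0$, using only the entropy
bound. We have
$$
|g_\eps-\chi\phi_\eps|\le\frac C\eps G_\eps\indc_{G_\eps>4}+C(1-\chi)|f_\eps| .
$$
Outside the set $E$ of Section \ref{Velocity}, use (\ref{Large}). On
$E\cap\{G_\eps>4\}$ we have $\sqrt{G_\eps}\le2\eps f_\eps$, and so
$G_\eps=G_\eps^{2/3}G_\eps^{1/3}\le C|\eps f_\eps|^{4/3}e^{|v|^2/12}$. Since
$\Lam^2e^{|v|^2/12}\in L^3(Mdv)$, H\"older's inequality and (\ref{Chi}) give
$$
\la\Lam^2|g_\eps-\chi\phi_\eps|\ra
\le C\big(\eps\cH_\eps+\eps^{1/3}\cH_\eps^{2/3}+\eps^3\cH_\eps^{1/2}\big).
$$
At $t=0$ the right side tends to $0$ in $(L^1+L^{3/2}+L^2)(\bR^3)$, by
(\ref{Data}). This space embeds in $H^{-2}(\bR^3)$, on which $P$ is bounded.
Hence the limits (\ref{InData}) exist and equal $Pu_0$ and $\theta_0$.

\smallskip
\noindent\underline{The energy inequality.}
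Fix $t\ge0$ and $\tau>0$. Let $\varphi$ be bounded with compact support in
$[t,t+\tau]\times\bR^3\times\bR^3$. By convexity,
$h(z)\ge y(z-1)-(e^y-1-y)$ for all $z\ge0$ and $y\in\bR$. Taking $z=G_\eps$
and $y=\eps\varphi$, we obtain
$$
\varliminf_{\eps\to0}\int_t^{t+\tau}\!\!\!\int\cH_\eps\,dxds
\ge\int_t^{t+\tau}\!\!\!\int\la\varphi g-\tfrac12\varphi^2\ra\,dxds .
$$
Let $\varphi\to g$ in $L^2$. By (\ref{Formg}), the last integrand becomes
$\frac12\la g^2\ra=\frac12|u|^2+\frac54\theta^2$. Now average (\ref{Entropy})
over the times in $[t,t+\tau]$, and use the weak lower semicontinuity of the
$L^2$ norm for $q_\eps$. This gives
$$
\frac1\tau\int_t^{t+\tau}\!\!\!\int\big(\tfrac12|u|^2+\tfrac54\theta^2\big)dxds
+\int_0^t\!\!\int\|q_0\|_\mu^2\,dxds
\le\varliminf_{\eps\to0}\frac1{\eps^2}H(F^{in}_\eps|M).
$$
Finally let $\tau\to0$. The weak continuity of $(u,\theta)$ and (\ref{Dissip})
yield (\ref{Energy}). Theorem \ref{Main} is proved.\qed

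\end{document}
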